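# The minimax exponent of composite functions: a chained oracle inequality and a max-flow min-cut formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the oracle inequality of Baraud and Birgé for composite functions and extend it to arbitrary acyclic graphs. We then determine the minimax exponent for compositions of anisotropic Hölder functions along every such graph. The exponent is computed by explicit linear programs, and it can give polynomially faster rates than those previously known. One estimator attains these rates, without a logarithmic factor, for all graphs and all smoothness parameters. The lower bound always matches up to logarithms. It matches up to constants when all smoothness indices are at least one, and for almost every choice of indices.

## 1. Previous results and what is new

Let $(E,\mu)$ be a probability space, let $d$ be the distance of $L_q(\mu)$ with $1\le q<\infty$, and put $J=[-1,1]$. *Weights* on a countable indexed family are numbers $\Delta$ with $\sum\exp(-\Delta)\le1$. We use the standing assumption of Baraud and Birgé [1, Theorem 1].

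**(MS)** For every weighted countable family of finite-dimensional subspaces $S\subset L_q(\mu)$ there is an estimator such that, for every parameter $s$,
$$\mathbb E_s d^2(s,\hat s)\le C_0\inf_S\{d^2(s,S)+\tau[(\dim S\vee1)+\Delta(S)]\}.$$

This holds in Gaussian white noise of variance $\tau$, and in the density, regression and Poisson frameworks listed in [1, §2.3].

The main result of [1], Theorem 2, is the following. Given weighted families of models $\mathbb F,\mathbb T_1,\dots,\mathbb T_l$, one estimator satisfies, for all $u:E\to J^l$ and all $g$ with concave coordinatewise moduli of continuity $\omega_j$,
$$
\begin{aligned}
c\,\mathbb E_sd^2(s,\hat s)\le{}& d^2(s,g\circ u)+\inf_{F\in\mathbb F}\{d_\infty^2(g,F)+\tau[\Delta(F)+\dim F]\}\\
&+\sum_{j=1}^l\inf_{T\in\mathbb T_j}\{l\omega_j^2(d(u_j,T))+\tau[\Delta(T)+i_j(T)\dim T]\}.
\end{aligned}\tag{1}
$$
Singletons have dimension $0$. For other $T$, the dimension is that of the linear span, and $i_j(T)$ is the least integer $i\ge1$ with $l\omega_j^2(\exp(-i))\le\tau i\dim T$.

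The bound (1) has two losses. The factor $i_j(T)$ is typically of order $\log(1/\tau)$. Also, $g$ is approximated on the whole cube, although the range of $u$ may be much smaller.

Later work concerns deeper compositions.

- Schmidt-Hieber [2] treats layers of widths $d_i$ whose components are $\beta_i$-Hölder functions of $t_i$ variables. He obtains the risk $\phi_n\log^3n$, where
$$\phi_n=\max_i n^{-2\beta_i^*/(2\beta_i^*+t_i)},\qquad \beta_i^*=\beta_i\prod_{j>i}(\beta_j\wedge1).$$
He proves the lower bound $c\phi_n$ when $t_i\le\min(d_0,\dots,d_{i-1})$ for all $i$, and writes: "Outside of this regime, it is hard to determine the minimax rate."
- Kohler and Langer [3] treat hierarchical models. Suzuki and Nitanda [4] and Yang and Fan [5] treat anisotropic layers. Their exponents also count every argument of every component.
- Nagler and Langer [6] replace the number of arguments by an *assumed* bound on the Minkowski dimension of a component's inputs. Their rates, which contain logarithmic factors, concern isotropic smoothness at least one.

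This paper makes three contributions.

1. Theorem 1 implies (1), addresses both of its losses, and holds at any depth. It removes the logarithm from the adaptive Besov rate of [1, Theorem 4].
2. Theorem 2 gives an adaptive rate with a new exponent and no logarithm. For one fixed class, a logarithm-free bound with the *old* exponent follows from classical entropy methods, and we do not claim that as new.
3. Theorem 3 shows that the new exponent is optimal for every graph and all smoothness parameters, including the regime left open in [2].

As in [1], the estimators are theoretical, and we make no computational claim.

## 2. Statements

### 2.1 The oracle inequality

Let $G$ be a finite directed acyclic graph with $|G|\ge2$ vertices and a unique sink $o$. Write $\mathrm{pa}(v)$ for the parents of $v$.

A *network* on $G$ assigns a measurable function $u_v:E\to J$ to each source, and a continuous function $g_v:J^{\mathrm{pa}(v)}\to J$ to each other vertex. In Theorem 1, $g_o$ may be real-valued. For non-sources put
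$$U_v=(u_z)_{z\in\mathrm{pa}(v)},\qquad u_v=g_v\circ U_v.$$
Let $\omega_{zv}$ be concave nondecreasing functions on $[0,\infty)$, vanishing at $0$, such that
$$|g_v(y)-g_v(y')|\le\sum_z\omega_{zv}(|y_z-y_z'|).$$

An *architecture* $\mathcal A$ consists of a graph $G$, an index $p\in\{q,\infty\}$, and a weighted countable family of models at each vertex. The norm $\|\cdot\|_\infty$ is the true supremum.

- At a source, a model $T$ is a singleton or a linear space of finite positive dimension. Its elements are measurable functions with finite norm $\|\cdot\|_T:=\|\cdot\|_p$.
- At any other vertex, a model is a linear space $T$ of bounded Borel functions on $J^{\mathrm{pa}(v)}$, of finite positive dimension, together with a nonempty *window* $A_T\subset J^{\mathrm{pa}(v)}$. We put $\|f\|_T=\sup_{A_T}|f|$. If $p=q$, every window must be the whole cube.

Put $f_v=u_v$ at sources and $f_v=g_v$ elsewhere. A *description* of a network chooses one of the following at each vertex.

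- **A chain**, allowed if $v\ne o$. This consists of integers $-1=i_0<i_1<\dots<i_m$, with $m\ge1$, and linear models $T_1,\dots,T_m$ satisfying $\inf_{t\in T_r}\|f_v-t\|_{T_r}\le2^{-i_r}$. At non-sources we require $A_{T_1}\supseteq\dots\supseteq A_{T_m}$. Set
$$\eta_v=2^{-i_m},\qquad H_v=\sum_{r=1}^m[\Delta(T_r)+(i_r-i_{r-1})\dim T_r].$$
- **A single model** $T$, allowed if $v=o$ or if $T$ is a singleton. Set
$$\eta_v=\inf_{t\in T}\|f_v-t\|_T,\qquad H_v=\Delta(T)+\dim T.$$

Define the propagated errors recursively by
$$\varepsilon_v=2\eta_v+2\sum_{z\in\mathrm{pa}(v)}\omega_{zv}(\varepsilon_z).$$
The description is *admissible* if, at each non-source $v$, the last window used contains
$$K_v=\{y\in J^{\mathrm{pa}(v)}:\ \text{for some }x\in E,\ |y_z-u_z(x)|\le\varepsilon_z\text{ for all }z\in \mathrm{pa}(v)\}.$$
This is automatic when $p=q$.

**Theorem 1.** Assume (MS). For any weighted countable family of architectures there is an estimator such that, for every $s$, every architecture $\mathcal A$ in the family, every network on its graph and every admissible description,
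$$\mathbb E_sd^2(s,\hat s)\le5C_0\Big\{d^2(s,u_o)+\varepsilon_o^2+\tau\Big[\Delta(\mathcal A)+\sum_vH_v\Big]\Big\}.\tag{2}$$

Chains of length one with full windows give back (1); see Section 3.2.

### 2.2 Hölder networks

Now let $E=J^k$, and let the sources of $G$ carry distinct coordinate functions. Give each edge $e=zv$ a smoothness index $\alpha_e>0$, and put $\gamma_e=\alpha_e\wedge1$ and $r_e=\lceil\alpha_e\rceil-1$.

For $L\ge1$, let $\mathcal C(G,\alpha,L)$ be the set of outputs $u_o$ of $J$-valued networks with the following property. For each edge $e=zv$, the derivative $\partial_z^{r_e}g_v$ exists and is $(\alpha_e-r_e)$-Hölder in $y_z$ with constant $L$, uniformly in the other variables. This is the anisotropic Hölder condition of [1].

Fix a non-source $v$, and let $W_v$ be its set of strict ancestors. For $b\in[0,\infty)^{W_v}$ put
$$a_w(b)=\min_{z\in\mathrm{pa}(w)}\gamma_{zw}b_z,\qquad \Phi(b)=\sum_{w\in W_v}(b_w-a_w(b))_+,$$
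with $a_w=0$ at sources. Define
$$D_v=\min\{\Phi(b):\ b\ge0,\ \alpha_{zv}b_z\ge1\text{ for all }z\in\mathrm{pa}(v)\}.\tag{3}$$
Informally, $b_w$ counts the digits of $u_w$ that we record, and $a_w(b)$ of these are already determined by the parents of $w$.

Let $\kappa_v$ be the minimum of $\prod\gamma_e$ over directed paths from $v$ to $o$, with $\kappa_o=1$. Our exponent is
$$\boxed{\ \rho=\max_{v\text{ not a source}}D_v/\kappa_v.\ }$$

**Theorem 2.** Assume (MS), with any Borel probability $\mu$ on $J^k$ and $\tau\le1$. There is one estimator such that, for all $G,\alpha,L$ and all $s$,
$$\mathbb E_sd^2(s,\hat s)\le5C_0\,d^2(s,\mathcal C(G,\alpha,L))+C\tau^{2/(2+\rho)}.$$
The constant $C$ does not depend on $s$ or $\tau$.

Call a set $S\subset\mathrm{pa}(v)$ *linked* if its elements are the endpoints of $|S|$ vertex-disjoint directed paths starting at sources. Paths of length zero are allowed. Call $v$ *regular* if at least one of the following holds.

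- **(a)** The set $\mathrm{pa}(v)$ is linked.
- **(b)** The program (3) has a unique minimiser.
- **(c)** Let $\Theta$ be the set of products $\prod_e\gamma_e^{n_e}$, where $e$ ranges over the edges inside $W_v$ and $n_e\in\{-1,0,1\}$. Any two lists of at most $|G|$ elements of $\Theta$ with equal sums are rearrangements of each other.

Condition (c) holds if all $\alpha_e\ge1$. It also holds if the distinct values among the $\alpha_e<1$ are algebraically independent over $\mathbb Q$. So every non-source is regular for Lebesgue-almost every $\alpha$. This remains true if the indices are constrained to be equal at each vertex or in each layer.

**Theorem 3.** Let $\mu$ be uniform and $q=2$. Consider either white noise of variance $\tau$, or regression with $n=1/\tau$ independent uniform design points and standard Gaussian errors. Let $\mathcal R_\tau$ be the minimax quadratic risk over $\mathcal C(G,\alpha,L)$. For all $G,\alpha,L$ there are $c,C>0$ such that, for $\tau\le1/2$,
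$$c\,\tau^{2/(2+\rho)}(\log(1/\tau))^{-|G|}\le\mathcal R_\tau\le C\tau^{2/(2+\rho)}.$$
If the maximum defining $\rho$ is attained at a regular vertex, then
$$\mathcal R_\tau\asymp\tau^{2/(2+\rho)}.$$

We do not know whether the logarithm can be removed from the lower bound in the remaining cases. They involve relations such as $1+1=\frac23+\frac23+\frac23$. The same relation underlies Arnold's problem on $\frac23$-Hölder maps from a square onto a cube, solved only recently [7, 8].

### 2.3 Comparison and examples

Counting every argument, as in [1, 2], gives the exponent
$$\bar\rho=\max_v\kappa_v^{-1}\sum_{z\in\mathrm{pa}(v)}1/\alpha_{zv}.$$
Taking $b_z=1/\alpha_{zv}$ at the parents of $v$ and $b=0$ elsewhere shows that $\rho\le\bar\rho$.

If all edges inside $W_v$ have $\alpha_e\ge1$, we show in Section 5.1 that
$$D_v=\max_{S\subset\mathrm{pa}(v)\text{ linked}}\ \sum_{z\in S}1/\alpha_{zv}.\tag{4}$$

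**Example 1.** Take $s=g(u_1,\dots,u_l)$ as in [1]. Let each $u_j$ have smoothness at least one in all $k$ variables, and let $g$ have smoothness $(\alpha_1,\dots,\alpha_l)$. By (4), $D_o$ is the sum of the $\min(k,l)$ largest numbers $1/\alpha_j$.

For $k=2$, inner smoothness $2$ and outer smoothness $(1,2,2,2,2)$, the exact rate is $\tau^{4/7}$. The bound of [1] is $\tau^{2/5}$. Using the overall smoothness of $s$, or the Minkowski dimension of the range of $u$, gives $\tau^{1/2}$.

**Example 2.** Take $s(x)=g(x_1,x_2,h(f(x_1,x_2)))$. Let $g$ be Lipschitz, let $f$ have smoothness $2$, and let $h$ be $\beta$-Hölder with $\frac12\le\beta<1$. At the output, (3) minimises
$$b_1+b_2+(b_f-b_1\wedge b_2)_++(b_h-\beta b_f)_+$$
subject to $b_1,b_2,b_h\ge1$. The unique minimiser is $(1,1,1,1)$, so $D_o=3-\beta$. The other two vertices each contribute $1/\beta$. The exact rate is therefore $\tau^{2/(5-\beta)}$, whereas $\bar\rho=3$ gives $\tau^{2/5}$.

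## 3. The oracle inequality

### 3.1 Proof of Theorem 1

We discretise each model only near the preceding approximation. This is the successive refinement idea of Kolmogorov and Tikhomirov [9].

**Lemma 4.** At each vertex $v\ne o$ there is a countable dictionary of $J$-valued functions, with weights $\Lambda$, depending only on the models at $v$. For every $f_v$ and every description of it, the dictionary contains a function $t$ with $\Lambda(t)\le5H_v$ and $\|f_v-t\|_T\le2\eta_v$, where $T$ is the last model used.

*Proof.* Start with $t_0=0$ and $i_0=-1$. Given $t_{r-1}$ and $i_{r-1}$, choose a linear model $T_r$ and an integer $j_r\ge1$, and put $i_r=i_{r-1}+j_r$. Then choose $t_r$ from a fixed maximal $2^{-i_r}$-separated subset of
$$\{t\in T_r:\ \|t-t_{r-1}\|_{T_r}\le3\cdot2^{-i_{r-1}}\}.\tag{5}$$
If (5) is nonempty, it lies in a ball of $T_r$ of radius $6\cdot2^{-i_{r-1}}$. The volume argument, applied modulo the kernel of the seminorm, bounds the number of choices of $t_r$ by
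$$(1+12\cdot2^{j_r})^{\dim T_r}\le25^{j_r\dim T_r}.$$

For every finite sequence of such choices, put $t_m$, truncated to $J$, into the dictionary with weight
$$\Lambda=\sum_{r=1}^m[\Delta(T_r)+5j_r\dim T_r].$$
Let $\zeta\le1$ be the sum of $\exp(-\Delta(T))$ over the linear models. Summing over all choices at one step contributes a factor at most $\zeta\sum_{j\ge1}(25\exp(-5))^j\le\zeta/2$. All sequences together therefore have mass at most $\sum_{m\ge1}(\zeta/2)^m\le\zeta$. Add the truncated singletons with their original weights. The total mass is at most one, and descriptions by singletons are covered.

Given a chain for $f_v$, we find $t_r$ with $\|f_v-t_r\|_{T_r}\le2\cdot2^{-i_r}$ by induction. We have $\|f_v-t_{r-1}\|_{T_r}\le2\cdot2^{-i_{r-1}}$. For $r=1$ this holds because $|f_v|\le1$, and for $r>1$ because the seminorms decrease.

A best approximation to $f_v$ in $T_r$ is within $2^{-i_r}$ of $f_v$, so it belongs to (5). It is therefore within $2^{-i_r}$ of an allowed $t_r$. This completes the induction. The final truncation cannot increase the error. ∎

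Choose an architecture, a dictionary element $t_v$ for each $v\ne o$, and a model $T$ at $o$. Replacing each $f_v$, $v\neq o$, by $t_v$ defines functions $\tilde u_v$ and input vectors $\tilde U_v$, including $\tilde U_o$. The space $\{t\circ\tilde U_o:t\in T\}$ is linear, of dimension at most $\dim T$. Give it the weight
$$\Delta(\mathcal A)+\Delta(T)+\sum_{v\ne o}\Lambda(t_v),$$
and apply (MS) to all these spaces.

Given an admissible description, choose $t_v$ by Lemma 4, and let $t_o$ be a best approximation to $g_o$ in its model. We show by induction that $\|u_v-\tilde u_v\|_p\le\varepsilon_v$. This is clear at sources.

At any other vertex, $\tilde U_v$ takes its values in the last window. This is trivial if $p=q$, and follows from admissibility and the induction hypothesis if $p=\infty$. Hence
$$|u_v-\tilde u_v|\le2\eta_v+\sum_z\omega_{zv}(|u_z-\tilde u_z|).$$
Concavity gives $\omega(|h|)\le\omega(a)(1+|h|/a)$ for $a>0$. Taking $a=\|h\|_p$ gives $\|\omega(|h|)\|_p\le2\omega(\|h\|_p)$, as in [1]. This completes the induction.

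Finally, $d^2(s,\tilde u_o)\le2d^2(s,u_o)+2\varepsilon_o^2$, and (MS) gives (2). ∎

### 3.2 Consequences for two layers

**Theorem 1 implies (1).** Take $l$ sources joined to $o$, and $p=q$. Replace each non-singleton model by its span. This preserves its dimension, does not increase $d(u_j,T)$, and ensures $d(u_j,T)\le1$.

For such a $T$, put $\delta=d(u_j,T)\vee\exp(-i_j(T))$, and use the one-step chain with $i_1=\lfloor\log_2(1/\delta)\rfloor$. Then $\eta_j\le2\delta$ and $H_j\le\Delta(T)+3i_j(T)\dim T$. Moreover,
$$l\omega_j^2(\varepsilon_j)\le16\,l\omega_j^2(\delta)\le16\big[l\omega_j^2(d(u_j,T))+\tau i_j(T)\dim T\big].$$
Singletons are used directly. Since $\varepsilon_o^2\le8\eta_o^2+8l\sum_j\omega_j^2(\varepsilon_j)$, inequality (1) follows, with a constant depending only on $C_0$.

**Longer chains remove the logarithm.** Suppose that $\omega_j(t)\le Lt^a$. Suppose also that for each integer $N\ge1$ some linear model satisfies
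$$\dim T+\Delta(T)\le C_1N,\qquad d(u_j,T)\le RN^{-1/\theta}.\tag{6}$$
Then the contribution $l\omega_j^2(\varepsilon_j)+\tau H_j$ can be made at most $C(l,a,\theta,C_1)(\psi+\tau\mathcal L)$, where
$$\psi=(LR^a)^{2\theta/(2a+\theta)}\,\tau^{2a/(2a+\theta)},\qquad \mathcal L=1\vee\log(L^2/\tau).$$

To see this, let $m\ge0$ be least with $L^22^{-2am}\le\psi+\tau$. Use the chain with levels $i=0,1,\dots,m$. Take $N=1$ at level $0$, and $N=\lceil(R2^i)^\theta\rceil$ at level $i\ge1$. The cost is at most a constant times $m+1+\mathbf 1_{m\ge1}(R2^m)^\theta$. If $m\ge1$, then $2^{m-1}<(L^2/(\psi+\tau))^{1/(2a)}$. Hence $m\le C\mathcal L$ and $\tau(R2^m)^\theta\le C\psi$, which proves the claim.

By [1, Proposition 2], (6) holds for the anisotropic Besov balls of [1, Theorem 4], with $\theta=k/\bar\beta_j$ and $R$ proportional to the radius. Here $\bar\beta_j$ is the harmonic mean of the smoothness indices of $u_j$. Use one architecture for each $l$ and each polynomial degree, as in that theorem. Its terms $(\tau\log\tau^{-1})^{2a/(2a+\theta)}$ then become $\tau^{2a/(2a+\theth)}$, and the estimator remains fully adaptive.

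**The factor $i_j(T)$ cannot simply be deleted from (1).** In white noise on $J$, take $T=\{x\mapsto\vartheta x:\vartheta\in\mathbb R\}$, $g(y)=\delta\cos(\pi y/\delta)$ and $\mathbb F=\{\mathbb Rg\}$. The choices $\vartheta=j\delta$, for integers $1\le j\le1/\delta$, give orthogonal functions of squared norm $\delta^2/2$. With $\delta^2=c\tau\log(1/\tau)$, Fano's lemma forces a risk of order $\tau\log(1/\tau)$. Without the factor, (1) would give $O(\tau)$.

## 4. The upper bounds

From now on, constants in $\lesssim$ may depend on $G,\alpha,L$. We use two elementary facts about the components of a Hölder network.

First,
$$|g_v(y)-g_v(y')|\lesssim\sum_z|y_z-y_z'|^{\gamma_{zv}}.\tag{7}$$
Indeed, if $\alpha_{zv}>1$, the Taylor polynomial at $0$ in the variable $y_z$ is bounded on $J$ by $1+L$. Its coefficients are therefore bounded, and so is $\partial_zg_v$.

Second, let $r\ge\max_e r_e$. On any box in the cube with sides $h_z$, some polynomial of degree at most $r$ in each variable approximates $g_v$ with uniform error
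$$\lesssim\sum_zh_z^{\alpha_{zv}}.\tag{8}$$
For this, let $P_j$ be Lagrange interpolation at $r+1$ equally spaced points in the $j$th variable. These operators have bounded norms, and Taylor's formula bounds each $(I-P_j)g_v$. Now use $I-P_1\cdots P_l=\sum_jP_1\cdots P_{j-1}(I-P_j)$.

We also note that $b_w\le(b_w-a_w(b))_++b_z$ for every parent $z$ of $w$. Following a path back to a source gives
$$\Phi(b)\ge\max_wb_w.\tag{9}$$
Hence the minimum in (3) is attained and $D_v>0$.

**Lemma 5.** For every integer $i\ge0$, the range $U_v(E)$ is covered by $\lesssim2^{iD_v}$ boxes with sides $2^{-i/\alpha_{zv}}$.

*Proof.* Let $b$ minimise (3). Label each $x\in E$ by the integers $\lfloor2^{ib_w}u_w(x)\rfloor$, $w\in W_v$, and reveal these in topological order. Given the labels at the parents of $w$, (7) confines $u_w(x)$ to an interval of length $\lesssim2^{-ia_w(b)}$. This also holds at sources. So the next label has $\lesssim2^{i(b_w-a_w(b))_+}$ possible values.

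There are thus $\lesssim2^{i\Phi(b)}$ label vectors. Each confines $u_z$, for $z\in\mathrm{pa}(v)$, to an interval of length $2^{-ib_z}\le2^{-i/\alpha_{zv}}$. ∎

Specifying an arbitrary unknown low-dimensional set costs a logarithmic factor [6, §3.2]. We avoid this cost because the ranges here are connected.

### Proof of Theorem 2

**The models.** Use one architecture for each graph with labelled sources, with arbitrary fixed finite weights and $p=\infty$. At a source, the only model is the singleton containing its coordinate, with weight zero.

At a vertex with $l$ parents, each $m\in\mathbb N^l$ defines a dyadic partition of $J^l$ into cells with sides $2^{-m_z}$. Call two cells adjacent if their closures meet. For every $r\ge0$ and every connected set $\mathcal Q$ of $N\ge1$ cells, define a model with window $\bigcup\mathcal Q$. It consists of the functions that vanish outside the window and are polynomials of degree at most $r$ in each variable on each cell. Its dimension is $(r+1)^lN$.

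A connected set of cells is determined by a starting cell and a walk around a spanning tree. So there are at most $2^{|m|_1+l}3^{2lN}$ such sets of size $N$. Consequently
$$\Delta=C_l(1+r+|m|_1+N)$$
defines weights when $C_l$ is large enough. None of these choices depends on $\alpha$ or $L$.

**The description.** Fix a Hölder network and $\delta\in(0,1]$. For each non-source put $n_v=\lceil\kappa_v^{-1}\log_2(1/\delta)\rceil$. We will have $\eta_v=2^{-n_v}$ at interior vertices, $\eta_o\le2^{-n_o}$, and $\eta_v=0$ at sources. These values already determine all the sets $K_v$.

Since $\kappa_z\le\gamma_{zv}\kappa_v\le\alpha_{zv}\kappa_v$, induction and (7) give
$$\varepsilon_v\lesssim\delta^{1/\kappa_v},\qquad \varepsilon_z\lesssim2^{-n_v/\alpha_{zv}}\quad(z\in\mathrm{pa}(v)).\tag{10}$$

For $0\le i\le n_v$, take $m_z=\lceil i/\alpha_{zv}\rceil+c_1$, and let $\mathcal Q_i$ be the set of cells meeting $K_v$. The set $K_v$ is connected, since it is a union of boxes around the points of the connected set $U_v(E)$. Hence $\mathcal Q_i$ is connected. The windows contain $K_v$ and decrease with $i$.

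Take $r=\max_er_e$ and a large enough constant integer $c_1$. By (8), the model on $\mathcal Q_i$ approximates $g_v$ within $2^{-i}$ on its window. By Lemma 5 and (10), $|\mathcal Q_i|\lesssim2^{iD_v}$.

Use these models as a chain if $v\ne o$, and use only the last one at $o$. This description is admissible, and
$$H_v\lesssim\sum_{i=0}^{n_v}(1+i+2^{iD_v})\lesssim\delta^{-D_v/\kappa_v}\le\delta^{-\rho}.$$
The terms of (2) other than $d^2(s,u_o)$ are therefore $\lesssim\delta^2+\tau\delta^{-\rho}$. Take $\delta=\tau^{1/(2+\rho)}$. ∎

### The upper bound in Theorem 3

White noise satisfies (MS). For regression, $Y_i=s(X_i)+\xi_i$, we use Barron's complexity regularisation argument [10] instead.

In the preceding construction, use a chain and the dictionary of Lemma 4 at $o$ as well. This gives one weighted dictionary of $J$-valued functions on $E$. For every $s\in\mathcal C(G,\alpha,L)$ and $\delta\in(0,1]$, it contains a $t$ with $\|s-t\|_\infty\lesssim\delta$ and $\Lambda(t)\lesssim\delta^{-\rho}$.

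Let $\hat t$ minimise $\frac14\sum_i(Y_i-t(X_i))^2+\Lambda(t)$. A minimiser exists because only finitely many weights lie below any given level. Put $Z(t)=\frac14\sum_i[(Y_i-t(X_i))^2-\xi_i^2]$. Since $|s-t|\le2$,
$$\mathbb E\exp(-Z(t))=\Big(\int\exp(-(s-t)^2/8)\,d\mu\Big)^n\le\exp(-nd^2(s,t)/16).$$
Summing over the dictionary gives
$$\mathbb E\exp\big(nd^2(s,\hat t)/16-Z(\hat t)-\Lambda(\hat t)\big)\le1.$$
By Jensen's inequality and the definition of $\hat t$, for every $t$,
$$\frac n{16}\mathbb Ed^2(s,\hat t)\le\mathbb EZ(t)+\Lambda(t)=\frac n4d^2(s,t)+\Lambda(t).$$
The same choice of $\delta$ finishes the proof. ∎

## 5. Networks that spread their inputs maximally

The lower bound rests on a converse to Lemma 5. Let $X,X'$ be independent and uniform on $J^k$.

**Proposition 6.** Fix a non-source $v$. For every integer $M\ge1$, one can choose the components at the non-sources of $W_v$, satisfying the Hölder conditions with $L=1$, such that
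$$\Pi_M:=\mathbb P\big(|u_z(X)-u_z(X')|\le2^{-M/\alpha_{zv}}\text{ for all }z\in\mathrm{pa}(v)\big)\lesssim M^{|G|}2^{-MD_v}.$$
If $v$ is regular, the factor $M^{|G|}$ can be omitted.

We choose the components at random and classify pairs of inputs by how well each vertex distinguishes them. This adapts an idea from network coding [11, 12]. The use of random Weierstrass series to bound dimensions from below follows Hunt [13].

### 5.1 Diagrams and flows

A *diagram* is a finite acyclic directed multigraph with a unique sink $v$, a nonempty set $W$ of other vertices, and gains $\lambda_e>0$. We require $\lambda_e\le1$ unless $e$ ends at $v$.

For a diagram, put $a_w(b)=\min_{e=zw}\lambda_eb_z$, with $a_w=0$ at sources, and define $\Phi$ as before. Let
$$\mathcal B=\{b\ge0:\lambda_eb_z\ge1\text{ for every edge }e=zv\},\qquad D=\min_{\mathcal B}\Phi.$$
The function $\Phi$ is convex, piecewise linear and positively homogeneous, and it satisfies (9).

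The *diagram of $v$* is the graph induced on $W_v\cup\{v\}$, with $\lambda_e=\alpha_e$ on edges into $v$ and $\lambda_e=\gamma_e$ elsewhere. For it, $D=D_v$.

Given numbers $\varphi_e\ge0$, define the *load* of $w\in W$ by $\ell_w=\sum_{e\text{ leaves }w}\lambda_e\varphi_e$. Call $\varphi$ a *flow* if every $\ell_w\le1$ and
$$\ell_w=\sum_{e\text{ enters }w}\varphi_e\quad\text{for all non-sources }w\in W.$$
Its *value* is $\sum_{e\text{ enters }v}\varphi_e$.

**Lemma 7.** The maximum value of a flow is $D$. If an optimal flow is positive on all edges, then every minimiser $b$ satisfies:

1. $\lambda_eb_z=a_w(b)$ for every edge $e=zw$ with $w\ne v$, and $\lambda_eb_z=1$ for every edge $e=zv$;
2. $b_w\ge a_w(b)$ for all $w\in W$, and strict inequality implies $\ell_w=1$.

*Proof.* The number $D$ is the minimum of $\sum_wc_w$ over $b\in\mathcal B$ and $c\ge0$, subject to $b_w\le c_w$ at sources and $b_w\le c_w+\lambda_eb_z$ for edges $e=zw$ with $w\ne v$.

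The dual linear program maximises the value subject to $\ell_w\le1$ at sources, and $\ell_w\le\sum_{e\text{ enters }w}\varphi_e\le1$ at the other vertices of $W$. Scaling down the inflows in reverse topological order turns a dual solution into a flow of the same value. Duality proves the first claim.

For any flow and any $b\in\mathcal B$,
$$\Phi(b)\ge\sum_w\ell_w(b_w-a_w(b))=\sum_{e=zw,\ w\ne v}\varphi_e(\lambda_eb_z-a_w(b))+\sum_{e=zv}\varphi_e\lambda_eb_z\ge\sum_{e=zv}\varphi_e.$$
For an optimal pair, both inequalities are equalities term by term. If all $\varphi_e>0$, then all $\ell_w>0$, and statements 1 and 2 follow. ∎

If all gains inside $W$ equal one, the variables $\lambda_e\varphi_e$ form an ordinary flow with unit vertex capacities. The integrality theorem for network flows then gives an optimum made of paths that are disjoint in $W$. This proves (4).

### 5.2 Random components

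Consider a diagram whose sources carry distinct coordinates. Independently for each edge $e$ not ending at $v$, put
$$h_e(y)=\begin{cases}c_0\,\xi y,&\lambda_e=1,\\[2pt] c_0\sum_{j\ge0}2^{-j\lambda_e}\big(\xi_j\cos(2^jy)+\xi_j'\sin(2^jy)\big),&\lambda_e<1.\end{cases}$$
All coefficients are independent and uniform on $J$. At non-sources $w\in W$ set $u_w=\sum_{e=zw}h_e(u_z)$.

For $\lambda<1$ we have $\sum_j2^{-j\lambda}\min(1,2^jt)\lesssim t^\lambda$. So for a small constant $c_0$, each $h_e$ is $\lambda_e$-Hölder with constant one, and each map $y\mapsto\sum_{e=zw}h_e(y_z)$ sends the cube into $J$. This holds for all values of the coefficients.

For distinct $y,y'\in J$,
$$h_e(y)-h_e(y')\text{ has a density bounded by }C|y-y'|^{-\lambda_e}.\tag{11}$$
This is clear if $\lambda_e=1$. Otherwise choose $j\ge0$ with $1<2^j|y-y'|\le2$. The increment of $(\cos(2^j\cdot),\sin(2^j\cdot))$ has length at least $2\sin(1/2)$. Hence one of $\xi_j,\xi_j'$ is multiplied by a number of absolute value $\gtrsim|y-y'|^{\lambda_e}$. Conditioning on all the other coefficients proves (11).

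**Lemma 8.** With the probability taken over $X,X'$ and the $h_e$,
$$\mathbb P\big(|u_z(X)-u_z(X')|\le2^{-M/\lambda_e}\text{ for all }e=zv\big)\lesssim M^{|W|}2^{-MD}.$$
If $\Phi$ has a unique minimiser on $\mathcal B$, the factor $M^{|W|}$ can be omitted.

*Proof.* By (11) and induction, the differences $\delta_w=|u_w(X)-u_w(X')|$ are almost surely positive. Define integers $B_w\ge0$ by $2^{-B_w}<\delta_w\le2^{1-B_w}$.

Fix $m\in\mathbb N^W$. At the sources, the $B_w$ are independent and $\mathbb P(B_w=m_w)\lesssim2^{-m_w}$.

Treat the other vertices in topological order. Condition on $X,X'$ and the functions on edges entering earlier vertices, and suppose that $B_z=m_z$ at all parents of $w$. Apply (11) to an edge attaining $a_w(m)$, conditioning also on the other edges into $w$. The conditional probability that $B_w=m_w$ is at most
$$\min\{1,C2^{-m_w+a_w(m)}\}\lesssim2^{-(m_w-a_w(m))_+}.$$
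Multiplying these bounds gives $\mathbb P(B=m)\lesssim2^{-\Phi(m)}$.

The event in the lemma implies $B\in M\mathcal B$. Its probability is therefore at most a constant times
$$\sum_{m\in\mathbb N^W\cap M\mathcal B}2^{-\Phi(m)}.\tag{12}$$
By homogeneity and (9), each term has $\Phi(m)\ge\max(MD,|m|_\infty)$. The terms with $|m|_\infty\le2MD$ contribute $\lesssim M^{|W|}2^{-MD}$. The others contribute $\lesssim2^{-MD}$.

Now suppose that the minimiser $b^*$ is unique. Since $\Phi$ is piecewise linear and $\mathcal B$ is a polyhedron, the derivative of $\Phi$ at $b^*$ is positive in every feasible unit direction. These directions form a compact set, on which the derivative is continuous. By convexity, $\Phi(b)\ge D+c|b-b^*|$ on $\mathcal B$ for some $c>0$.

Thus (12) is at most $2^{-MD}\sum_m2^{-c|m-Mb^*|}\lesssim2^{-MD}$, uniformly in $M$. ∎

### 5.3 Reduction to a unique minimiser

We use two operations on diagrams.

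**Deletion.** If an optimal flow vanishes on some edges, delete those edges and all vertices that become isolated. Flow conservation shows that no new source or sink appears. The chosen flow survives, and every flow of the new diagram extends by zero to the old one. So $D$ is unchanged.

**Contraction.** Suppose that $w\in W$ has exactly one incoming edge $e=zw$, and that $\lambda_e=1$. Remove $e$ and $w$, and let the edges leaving $w$ leave $z$ instead. In every flow $\varphi_e=\ell_w\le\ell_z$, so the capacity constraint at $w$ was redundant. Flows correspond bijectively, and $D$ is unchanged.

Both operations reduce the number of edges. We therefore reach a *reduced* diagram, to which neither applies. Its edges are some of the original edges, with their original gains and heads.

**Lemma 9.** If $v$ satisfies (c), then a reduced diagram obtained from the diagram of $v$ has a unique minimiser.

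*Proof.* In a reduced diagram, every optimal flow is positive on every edge. Fix one such flow $\varphi$, and let $\mathcal O$ be the set of minimisers.

Call $w\in W$ *cut* if $b_w>a_w(b)$ for some $b\in\mathcal O$. By Lemma 7, cut vertices have load one, and uncut vertices satisfy $b_w=a_w(b)$ throughout $\mathcal O$.

Split every cut vertex $w$ into an *emitter* $w^+$, which keeps the outgoing edges, and an *absorber* $w^-$, which keeps the incoming edges. Omit $w^-$ if $w$ is a source. For $b\in\mathcal O$ define potentials
$$V(w^+)=b_w,\qquad V(w^-)=a_w(b),\qquad V(w)=b_w\ \ (w\text{ uncut}),\qquad V(v)=1.$$
By Lemma 7, every edge of the split graph satisfies
$$V(\text{head of }e)=\lambda_eV(\text{tail of }e).\tag{13}$$

Suppose that some coordinate $b_w$ is not constant on $\mathcal O$. Let $\mathcal K$ be the component of the split graph, ignoring directions, that contains $w$ or $w^+$. By (13), the potentials on $\mathcal K$ are fixed positive multiples of $b_w$. So $\mathcal K$ contains neither $v$ nor an uncut source, whose potentials are constantly $1$ and $0$. Following simple paths in $\mathcal K$ shows that the multiples belong to $\Theta$. Fix $b\in\mathcal O$ with $b_w>0$.

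On the edges of $\mathcal K$ put
$$F_e=\varphi_eV(\text{head of }e)=\lambda_e\varphi_eV(\text{tail of }e)>0.$$
This is conserved at uncut vertices. Each emitter supplies an amount equal to its potential, and each absorber receives an amount equal to its potential. The potentials of the emitters and of the absorbers in $\mathcal K$ therefore have equal sums. By (c), the two lists are rearrangements of each other.

Let $\mathcal K_0$ be the set of vertices of largest potential in $\mathcal K$. No edge enters $\mathcal K_0$ from outside, by (13) and $\lambda_e\le1$. Supply equals demand within $\mathcal K_0$, because the two lists agree. Since $F$ is positive, no edge leaves $\mathcal K_0$ either. Thus $\mathcal K_0=\mathcal K$, and all gains in $\mathcal K$ equal one.

It follows that $\varphi$, restricted to $\mathcal K$, is an ordinary flow with unit supplies, unit demands and unit vertex capacities. By the integrality theorem, some $\{0,1\}$-valued flow satisfies the same constraints. Substituting it for $\varphi$ on $\mathcal K$ gives another flow of the diagram. The value is unchanged, since $v\notin\mathcal K$.

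The new flow is optimal, hence positive on every edge. So it equals one on every edge of $\mathcal K$. There is at least one such edge, since an edge leaves $w$. Its head has total inflow at most one, and so has no other incoming edge. This edge can be contracted, a contradiction. ∎

### 5.4 Proof of Proposition 6

For the general bound and for case (b), apply Lemma 8 to the diagram of $v$. Then fix a realisation of the $h_e$ for which $\Pi_M$ is at most its mean. The components $g_w(y)=\sum_{e=zw}h_e(y_z)$ satisfy the Hölder conditions, because $h_e$ is linear whenever $\alpha_e\ge1$.

In case (c), apply Lemmas 8 and 9 to a reduced diagram. To realise its functions on the original graph, put $h_e=0$ on deleted edges and $h_e(y)=y$ on contracted edges. A contracted edge has $\alpha_e\ge1$, and all other edges into its head have been deleted. So the resulting component is allowed and simply copies its input. Every surviving edge then carries the same input function as in the reduced diagram. Restoring the deleted edges into $v$ only adds conditions to the event defining $\Pi_M$.

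In case (a), use the map $y\mapsto y/2$ along the disjoint paths, and zero at the other non-sources of $W_v$. The coordinates of $U_v(X)$ are then independent, with bounded densities. Hence
$$\Pi_M\lesssim2^{-M\sum_z1/\alpha_{zv}}\le2^{-MD_v}.\qquad∎$$

## 6. The lower bound in Theorem 3

Fix $v$ with $D_v/\kappa_v=\rho$, choosing a regular one if possible. Write $\kappa=\kappa_v$ and $l=|\mathrm{pa}(v)|$. Fix the components at the ancestors of $v$ by Proposition 6, and let $\nu$ be the law of $U_v(X)$.

**Choice of boxes.** Partition $\mathbb R^l$ into a grid of boxes $Q$ with sides $2^{-M/\alpha_{zv}}$. Let $Q'$ be the concentric box with half these sides. By averaging over translations of the grid, we can arrange that $\sum_Q\nu(Q')\ge2^{-l}$.

Since $\sum_Q\nu(Q)^2\le\Pi_M$, the boxes with $\nu(Q)>2^{l+1}\Pi_M$ have total mass at most $2^{-l-1}$. Let $\mathcal Q$ be the finite set of the remaining boxes that meet $J^l$. Then
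$$\nu(Q)\le2^{l+1}\Pi_M\quad(Q\in\mathcal Q),\qquad \sum_{Q\in\mathcal Q}\nu(Q')\ge2^{-l-1}.\tag{14}$$

**The hypotheses.** By translating and rescaling one smooth bump, choose functions $0\le\chi_Q\le1$ supported in the interior of $Q$ and equal to one on $Q'$. For $\sigma\in\{0,1\}^{\mathcal Q}$ put
$$g_v^\sigma=\delta\sum_{Q\in\mathcal Q}\sigma_Q\chi_Q.$$
Its $j$th derivative in $y_z$ is $O(\delta2^{jM/\alpha_{zv}})$. Applying this with $j=r_{zv}$ and $j=r_{zv}+1$ shows that $g_v^\sigma$ is an allowed component when $\delta\le c_22^{-M}$, for a small constant $c_2$.

We pass this perturbation to the output by power functions, as in [14, 2]. Choose a path from $v$ to $o$ attaining $\kappa$. On each of its edges $zw$, set $g_w(y)=|y_z|^{\gamma_{zw}}$ if $\gamma_{zw}<1$, and $g_w(y)=y_z$ otherwise. These vertices $w$ are not ancestors of $v$, so there is no conflict with the earlier choices. Set all remaining components to zero.

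The outputs belong to $\mathcal C(G,\alpha,L)$ and equal
$$s_\sigma=\sum_{Q\in\mathcal Q}\sigma_Q\phi_Q,\qquad \phi_Q=\delta^\kappa\,(\chi_Q\circ U_v)^\kappa.$$
At each point, at most one $\phi_Q$ is nonzero. Choose $\delta$ so that
$$\delta^{2\kappa}=\min\Big\{(c_22^{-M})^{2\kappa},\ \frac{\tau}{2^{l+1}\Pi_M}\Big\}.$$
By (14), $\|\phi_Q\|_2^2\le\tau$ for every $Q\in\mathcal Q$, and $\sum_Q\|\phi_Q\|_2^2\ge2^{-l-1}\delta^{2\kappa}$.

**Assouad's argument.** In both statistical models, the Kullback–Leibler divergence between the laws for $s$ and $t$ is $\|s-t\|_2^2/(2\tau)$. By Pinsker's inequality, two hypotheses differing in one bit are at total variation distance at most $1/2$.

Any estimator defines a test of $\sigma_Q$: choose the nearer of $0$ and $\phi_Q$ in $L_2$ on the set $\{\phi_Q>0\}$. An error of this test entails squared loss at least $\|\phi_Q\|_2^2/4$ on that set. For uniformly random $\sigma$, the error probability is at least $1/4$. Summing over $Q$ gives
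$$\mathcal R_\tau\ge\frac1{16}\sum_Q\|\phi_Q\|_2^2\gtrsim\min\{2^{-2\kappa M},\ \tau/\Pi_M\}.$$

Finally, take $M=\lceil\log_2(1/\tau)/(2\kappa+D_v)\rceil$. Then
$$2^{-2\kappa M}\asymp\tau2^{MD_v}\asymp\tau^{2/(2+\rho)}.$$
Proposition 6 gives $\mathcal R_\tau\gtrsim\tau^{2/(2+\rho)}M^{-|G|}$ in all cases, and $\mathcal R_\tau\gtrsim\tau^{2/(2+\rho)}$ when $v$ is regular. ∎
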